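# Matching upper and lower bounds for analysis estimators with application to total variation on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a logarithmic factor, the fast rate of the analysis estimator for every analysis operator and every sign pattern. The rate is the value of a second order cone program whose feasible points are projection arguments. For total variation on an arbitrary graph, the rate is, up to log-terms, a minimum over flows of the squared divergence of the flow plus the number of disjoint bottlenecks it leaves. The lower bounds hold for every way of tuning, and the square root analysis estimator attains them without knowledge of the noise level. As applications, we characterize the graphs of bounded degree on which total variation is adaptive, and we find the exponents for polyhedral images on grids of every dimension.

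## 1 Introduction

### 1.1 Review of the literature

#### 1.1.1 Synthesis and analysis

Given a noisy version $Y$ of $f^0\in\mathbb R^n$ and a nonzero matrix $D\in\mathbb R^{m\times n}$, the analysis estimator is
$$\hat f_\lambda=\arg\min_f\{\|Y-f\|^2+2\lambda\|Df\|_1\}.$$
A fast rate is a risk bound that depends on the support and signs of $Df^0$, but not on its size.

For the synthesis estimator, that is, the lasso, Dalalyan, Hebiri and Lederer (2017) obtain fast rates by a projection argument. The noise is projected on a small subspace, and the remainder enters a weighted compatibility constant. Lower bounds involving compatibility constants are given by Bellec (2018) and van de Geer (2018). Ortelli and van de Geer (2019) carry the projection argument over to analysis estimators. Ortelli and van de Geer (2021) bound the compatibility term by means of interpolating vectors.

For general $D$, it is not clear how much such arguments lose. Oymak and Hassibi (2016) express the worst case risk as the expected squared distance of the noise to a subdifferential. A related expectation gives the number of Gaussian measurements needed for exact recovery (Amelunxen et al., 2014). The difficulty is to evaluate these expectations. Genzel, Kutyniok and März (2021) give upper bounds and show that counting the nonzero entries of $Df^0$ does not explain when recovery succeeds.

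#### 1.1.2 Total variation regularized estimators

Let $D$ be the incidence matrix of a graph. Fast rates are known for the path (Dalalyan et al., 2017; Guntuboyina et al., 2020), for a class of trees, and for the cycle (Ortelli and van de Geer, 2018, 2019). The last paper ends by asking for fast rates on other graphs.

On grids, Hütter and Rigollet (2016) prove bounds proportional to the number of jumps. For an image with a fixed number of polyhedral pieces in dimension $d$, this gives a mean squared error of order $n^{-1/d}$ up to log-terms. Chatterjee and Goswami (2021) show that for rectangles in the plane, the ideally constrained estimator has the faster rate $n^{-3/4}$. Recent work studies pointwise representations on graphs (Chatterjee and Ghoshal, 2026) and error bounds in the plane (Zhang, 2026). We know of no earlier matching bounds for all graphs and all sign patterns.

#### 1.1.3 Square root regularization

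Square root estimators, introduced by Belloni, Chernozhukov and Wang (2011), can be tuned without knowing the noise level. Ortelli and van de Geer (2019) study the analysis version
$$\hat f_{\surd}\in\arg\min_f\{\|Y-f\|+\lambda_0\|Df\|_1\}$$
under an upper bound on $\|Df^0\|_1$.

### 1.2 Contributions

1. We show that projection arguments lose at most logarithmic factors, for every $D$, provided the subspace and the generalized inverse are chosen freely. The best choice solves a convex program (Theorems 2.1–2.3).
2. We answer the question on fast rates for every graph, by a combinatorial formula that is both an upper and a lower bound (Theorem 4.1).
3. We characterize the graphs of bounded degree on which the risk is proportional to the number of jumps, up to log-terms (Corollary 4.1).
4. For polyhedral images on the $d$-dimensional grid we find exactly three rates: $n^{-1/d}$, $n^{-3/(2d)}$ and $n^{-2/d}$ (Theorem 4.2).
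5. We transfer the results to square root estimators, exact recovery and isotonic regression.

The lower bounds start from the dual solution, a nonlinear function of the noise. Its mean serves as an interpolating vector, and its linear part serves as a generalized inverse. Passing to the linear part is the idea behind $K$-convexity (Maurey and Pisier, 1976), and we control it by a level-one inequality in the manner of Talagrand (1996). Fawzi (2021) uses a related argument for polyhedral approximations of the semidefinite cone.

On graphs we rely on the decomposition theorem of Räcke (2008). Counting disjoint sets with small boundary is familiar from higher order Cheeger inequalities (Lee, Oveis Gharan and Trevisan, 2014).

### 1.3 Notation

**Norms.** We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ for the Euclidean, Frobenius and operator norms. Norms are not normalized. To compare with Ortelli and van de Geer (2019), divide our squared errors and our $\lambda$ by $n$.

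**Matrices.** The $i$-th row of $U$, as a column vector, is $U_i$. The orthogonal projection on a subspace $V$ is $\Pi_V$. For $S\subseteq[m]$, the matrix $D_{-S}$ consists of the rows outside $S$, and $r_S$ is the dimension of its nullspace.

**Sign patterns.** A sign pattern is a nonzero vector $z=\operatorname{sign}(Df)$ for some $f\in\mathbb R^n$. We then say that $f$ has pattern $z$. The support of $z$ is denoted by $S$.

**Constants.** The letters $c,C$ denote positive absolute constants. Throughout,
$$L:=3\sqrt{\log(2mn)}.$$

### 1.4 Model assumptions and preliminary definitions

#### 1.4.1 Model assumptions

We observe $Y=f^0+\sigma\epsilon$ with $\epsilon\sim\mathcal N_n(0,I)$. Outside Section 3 we take $\sigma=1$. The general case follows by scaling.

#### 1.4.2 Definitions

**Definition 1.1 (Fast rate).** For a sign pattern $z$, let
$$R(z,\lambda)=\sup_{f^0}\mathbb E\|\hat f_\lambda-f^0\|^2,\qquad R(z)=\inf_{\lambda\ge0}R(z,\lambda),\qquad R_*(z)=\sup_{f^0}\mathbb E\inf_{\lambda\ge0}\|\hat f_\lambda-f^0\|^2 .$$
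The suprema are over all $f^0$ with pattern $z$.

No tuning rule, even one that knows $f^0$, has worst case risk below $R_*(z)$. We also set
$$Z_\lambda=\{D'v:\ \|v\|_\infty\le\lambda,\ v_S=\lambda z_S\},\qquad \delta(z)=\mathbb E\inf_{\lambda\ge0}\operatorname{dist}^2(\epsilon,Z_\lambda).$$
At a signal with pattern $z$, the set $Z_\lambda=\lambda Z_1$ is the subdifferential of $\lambda\|D\cdot\|_1$, and $\delta(z)$ is the statistical dimension of the descent cone.

**Definition 1.2 (Certificate).** A certificate at level $\lambda$ is a pair $(u,U)\in\mathbb R^m\times\mathbb R^{m\times n}$ with
$$|u_i|+\|U_i\|\le\lambda\quad\text{for all } i\in[m].$$
We write
$$\operatorname{cost}(u,U)=\|D'u\|^2+\|I-D'U\|_F^2,\qquad \operatorname{gap}_\lambda(f,u)=\lambda\|Df\|_1-u'Df\ \ge0 .$$

**Definition 1.3 (Optimal cost).** Let $\Gamma(z,\lambda)$ be the least cost of a certificate at level $\lambda$ with $u_S=\lambda z_S$. Let $\Gamma(z)=\inf_{\lambda\ge0}\Gamma(z,\lambda)$.

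Thus $\Gamma(z)$ is the value of a deterministic second order cone program in $(\lambda,u,U)$.

## 2 Oracle inequalities for the analysis estimator

### 2.1 Fast rates

**Theorem 2.1 (Oracle inequality from a certificate).** *Let $(u,U)$ be a certificate at level $\lambda$ and let $H=I-D'U$. Let $x,t>0$ and $\ell\ge\sqrt{2\log m+2t}$. With probability at least $1-e^{-x}-e^{-t}$, for all $f\in\mathbb R^n$,*
$$\|\hat f_{\ell\lambda}-f^0\|^2\le\|f-f^0\|^2+4\ell\operatorname{gap}_\lambda(f,u)+\Big(\ell\|D'u\|+\|H\|_F+\sqrt{2x}\,\|H\|_{\rm op}\Big)^2 .$$

*Proof.* See Appendix B.

**Remark.** The argument of Ortelli and van de Geer (2019) corresponds to $U_S=0$ and $U_{-S}=(D_{-S}^+)'$. Then $H$ is a projection of rank $r_S$, and minimizing $\|D'u\|$ is dual to computing a signed version of their compatibility constant.

Conversely, every certificate can be turned into a projection argument. Let $W$ be spanned by the right singular vectors of $H$ with singular value at most $1/2$, and define $V$ by $V^\perp=D'UW$. Then $\dim V\le4\|H\|_F^2$, and $D'U:W\to V^\perp$ has an inverse $J$ of norm at most $2$. The matrix $\tilde U=UJ\Pi_{V^\perp}$ satisfies $I-D'\tilde U=\Pi_V$ and $\|\tilde U_i\|\le2\|U_i\|$.

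The next theorem shows that a nearly optimal certificate always exists.

**Theorem 2.2 (The fast rate of every analysis estimator).** *For every $D$, every sign pattern $z$ and every $\lambda\ge0$,*
$$R(z,L\lambda)\le L^2\,\Gamma(z,\lambda),\qquad \Gamma(z,L\lambda)\le L^2R(z,\lambda).$$
*In particular,*
$$\frac{\Gamma(z)}{9\log(2mn)}\le R(z)\le 9\log(2mn)\,\Gamma(z).$$
*Moreover, $R(z)/49\le\delta(z)\le R_*(z)\le R(z)$.*

*Proof.* See Appendix B.

**Remark.** A logarithmic loss cannot be avoided. For $D=I$ and $|S|=1$ we have $\Gamma(z)\le2$, while $R(z)$ is the one-sparse minimax risk of soft thresholding, of order $\log n$.

**Remark.** Suppose that $f$ has pattern $z$ and is to be recovered from noiseless Gaussian measurements by minimizing $\|D\cdot\|_1$. The transition from failure to success occurs at $\delta(z)$ measurements (Amelunxen et al., 2014). So $\Gamma(z)$ also gives the sample complexity of $\ell^1$-analysis recovery, up to a factor $C\log(2mn)$.

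Because certificates are necessary, one can prove lower bounds against all analysis operators at once.

**Corollary 2.1.** *Let $n=p^2$ and identify $\mathbb R^n$ with the $p\times p$ matrices. For every $D$ there is a matrix of rank one whose pattern satisfies $R_*(z)\ge cn/\log^3(2mn)$.*

*Proof.* See Appendix B.

Such a matrix has fewer than $2\sqrt n$ parameters, yet no analysis operator with polynomially many rows improves on the estimator $Y$ by more than log-terms. Fawzi (2021) proves a geometric result of the same kind.

### 2.2 Arbitrary signals and slow rates

At a fixed signal we consider the error together with the dimension of the fitted model. With $\hat S$ the support of $D\hat f_\lambda$, let
$$M(f^0,\lambda)=\mathbb E\|\hat f_\lambda-f^0\|^2+\mathbb E\,r_{\hat S}.$$
For total variation, $r_{\hat S}$ is the number of constant pieces of the estimate. Define
$$\bar\Gamma(f^0,\lambda)=\inf\big\{\|f-f^0\|^2+2\operatorname{gap}_\lambda(f,u)+\operatorname{cost}(u,U)\big\},$$
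where the infimum is over $f\in\mathbb R^n$ and certificates at level $\lambda$.

**Theorem 2.3 (Matching bounds at every signal).** *For every $D$, $f^0$ and $\lambda>0$,*
$$M(f^0,L\lambda)\le L^2\,\bar\Gamma(f^0,\lambda)+3,\qquad \bar\Gamma(f^0,L\lambda)\le(L^2+1)M(f^0,\lambda)+2 .$$

*Proof.* See Appendix B.

**Remark.** Slow rates correspond to $u=0$, for which the gap is $\lambda\|Df\|_1$. Entropy proofs of slow rates control the quantity
$$r=\mathbb E\sup_g\{2\epsilon'g-\|g\|^2-2\lambda\|Dg\|_1\}=\mathbb E\min_{\|v\|_\infty\le\lambda}\|\epsilon-D'v\|^2 .$$
The minimizer $v$ can be taken odd in $\epsilon$. Lemma A.2 then gives a certificate at level $L\lambda$ with $u=0$ and cost at most $2r+2$. Hence projections match entropy bounds up to log-terms for every $D$.

## 3 Oracle inequalities for the square root analysis estimator

In this section $\sigma>0$ is unknown. The quantities of Definition 1.1 still refer to unit noise.

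**Theorem 3.1 (Oracle inequality for the square root analysis estimator).** *Let $\lambda,t>0$ and $\eta\in(0,1/2)$, and choose $\lambda_0=\lambda/((1-\eta)\sqrt n)$. Let $f$ have pattern $z$, and assume that*
$$\|f-f^0\|/\sigma+\sqrt{R(z,\lambda)}+4\sqrt t\le\eta\sqrt n .$$
*Then, with probability at least $1-3e^{-t}$,*
$$\|\hat f_{\surd}-f^0\|^2\le\|f-f^0\|^2+\sigma^2\Big(\frac{\sqrt{R(z,\lambda)}}{1-2\eta}+\sqrt{2t}\Big)^2 .$$

*Proof.* See Appendix C.

**Remark.** The assumption asks that the oracle bound be smaller than the trivial bound $n\sigma^2$ by a constant factor. It does not restrict $\|Df^0\|_1$. In the other direction, $\hat f_{\surd}$ always equals $\hat f_\mu$ for some $\mu\ge0$, so its worst case risk is at least $\sigma^2R_*(z)$.

## 4 Total variation

### 4.1 Incidence matrices, flows and bottlenecks

Let $D$ be the incidence matrix of a connected simple graph with $n\ge2$ vertices and $m$ oriented edges. We regard $u\in\mathbb R^m$ as a flow, so that $(D'u)_x$ is the net inflow at the vertex $x$. For a set $A$ of vertices, $\partial A$ is the set of edges with exactly one end in $A$.

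**Definition 4.1 (Bottlenecks).** Given capacities $w\in[0,\infty)^m$, a set $A$ is a bottleneck if
$$w(\partial A):=\sum_{i\in\partial A}w_i<\sqrt{|A|}.$$
Let $k(w)\ge1$ be the largest number of pairwise disjoint bottlenecks.

In words, the boundary of a bottleneck cannot carry one standard deviation of the noise inside it. If each edge has capacity $\lambda$, a flow $u$ leaves the capacities $\lambda-|u|$. We define
$$\Phi(z,\lambda)=\inf\big\{\|D'u\|^2+k(\lambda-|u|):\ \|u\|_\infty\le\lambda,\ u_S=\lambda z_S\big\},\qquad\Phi(z)=\inf_{\lambda\ge0}\Phi(z,\lambda),$$
$$\bar\Phi(f^0,\lambda)=\inf_{f,\ \|u\|_\infty\le\lambda}\big\{\|f-f^0\|^2+2\operatorname{gap}_\lambda(f,u)+\|D'u\|^2+k(\lambda-|u|)\big\}.$$

**Lemma 4.1 (Routing the noise).** *There is a number $\alpha$ with $2\le\alpha\le C\log n$ such that, for all capacities $w$, some $U\in\mathbb R^{m\times n}$ satisfies*
$$\|U_i\|\le\alpha w_i\ \text{ for all }i,\qquad \|I-D'U\|_F^2\le2k(w).$$

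*Proof.* See Appendix D.

### 4.2 Fast rates

#### 4.2.1 General graphs

**Theorem 4.1 (The fast rate on every graph).** *Let $\Lambda=\alpha L\le C(\log n)^{3/2}$. For all $z$, $f^0$ and $\lambda>0$,*
$$\Phi(z,4\lambda)\le16R(z,\lambda),\qquad R(z,\Lambda\lambda)\le\Lambda^2\Phi(z,\lambda),$$
$$\bar\Phi(f^0,4\lambda)\le17M(f^0,\lambda),\qquad M(f^0,\Lambda\lambda)\le\Lambda^2\bar\Phi(f^0,\lambda).$$
*In particular,*
$$c\,\Phi(z)\le R_*(z)\le R(z)\le C\,\Phi(z)\log^3n .$$

*Proof.* See Appendix D.

The formula expresses a trade-off. The jumps force a flow through their edges. Spreading this flow over the graph reduces the squared bias $\|D'u\|^2$. It also uses capacity that is needed to average the noise, and each bottleneck costs about one unit of variance.

#### 4.2.2 Graphs of bounded degree

Write $k(\lambda)$ when all capacities equal $\lambda$, and let $\kappa(s)=\inf_{\lambda\ge0}\{s\lambda^2+k(\lambda)\}$.

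**Corollary 4.1.** *Let the maximal degree be $\Delta$ and let $\Delta\le s\le m$. With constants depending only on $\Delta$,*
$$c_\Delta\,\kappa(s)\le\max_{z:\,|S|\le s}R(z)\le C_\Delta\,\kappa(s)\log^3n .$$
*Hence, along a sequence of graphs of bounded degree, $R(z)\le|S|(\log n)^{O(1)}$ holds uniformly in $z$ if and only if $k(\lambda)\le(\log n)^{O(1)}$ for some $\lambda\le(\log n)^{O(1)}$.*

*Proof.* See Appendix D.

#### 4.2.3 Grid graphs

Let $d\ge2$ and consider the grid $\{1,\dots,N\}^d$, so that $n=N^d$. Fix distinct hyperplanes $\{y:\nu_q'y=c_q\}$, $q=1,\dots,J$, with $J\ge1$, and a map $F:\{0,1\}^J\to\mathbb R$. A polyhedral image is a signal
$$f_x=F\big(1\{\nu_1'x>Nc_1\},\dots,1\{\nu_J'x>Nc_J\}\big).$$
We assume that each hyperplane carries a jump. That is, it contains a point of $(0,1)^d$ that lies on no other hyperplane and at which the values on its two sides differ.

Let $j$ be the smallest number of zero coordinates among $\nu_1,\dots,\nu_J$. Thus every interface is parallel to at least $j$ coordinate axes.

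**Theorem 4.2 (Three rates for polyhedral images).** *Let $z$ be the pattern of $f$, and let*
$$\psi_n=\begin{cases}n^{-1/d},&j=0,\\ n^{-3/(2d)},&j=1,\\ n^{-2/d},&j\ge2.\end{cases}$$
*For large $N$, with constants depending on $d$, $F$ and the hyperplanes,*
$$\psi_n\lesssim R_*(z)/n\le R(z)/n\lesssim\psi_n\log^4n .$$

*Proof.* See Appendix D.

#### 4.2.4 Isotonic regression

The same method applies when the edges encode order constraints.

**Corollary 4.2.** *Let $\delta_+$ be the risk of least squares over $\{f:Df\ge0\}$ at a constant signal. Let $\Phi_+=\inf_{w\ge0}\{\|D'w\|^2+k(w)\}$. Then $\Phi_+/16\le\delta_+\le\Lambda^2\Phi_+$.*

*Proof.* See Appendix D.

### 4.3 Comparison with other results

For $d=2$ and $j=1$, Theorem 4.2 gives the exponent of Chatterjee and Goswami (2021), and we claim no novelty for the planar exponents. For $j=0$, it shows that the exponent of Hütter and Rigollet (2016) cannot be improved by any tuning.

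For unions of axis-parallel boxes in dimension $d\ge3$, the rate is $n^{-2/d}$, the square of their bound. The number of pieces is bounded in all these examples, and the number of jumps is always of order $N^{d-1}$. So neither $r_S$ nor $|S|$ determines the fast rate.

Corollary 4.2 covers all connected finite partial orders. The case of grids was studied by Han et al. (2019).

## 5 Conclusion

Whenever an analysis estimator has a fast rate, a projection argument proves that rate up to log-terms. On graphs, the best such argument comes down to choosing a flow and counting bottlenecks.

Two limitations remain. We do not know the best power of $\log n$ in Theorem 4.1. Also, the risk itself is characterized in the worst case over a sign pattern. At an individual signal we characterize the risk plus the expected model dimension, and the risk alone may be smaller.

## Appendix A: Probability inequalities

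When an optimal vector is chosen as a function of $\epsilon$, we take the one of least norm. This choice is measurable.

**Lemma A.1.** *Let $t>0$.*

1. *If $Z\sim\mathcal N(0,1)$, then $\mathbb P(|Z|>t)\le e^{-t^2/2}$ and $\mathbb E(Z-t)_+\le e^{-t^2/2}/\sqrt{2\pi}$.*
2. *If $g$ is $1$-Lipschitz, then $\operatorname{Var}g(\epsilon)\le1$ and $\mathbb P(g(\epsilon)>\mathbb Eg(\epsilon)+\sqrt{2t})\le e^{-t}$.*
3. *$\mathbb P(\|\epsilon\|<\sqrt n-2\sqrt t)\le e^{-t}$.*
4. *If $\mathbb P(B)\le1/(4n^2)$, then $\mathbb E\|\epsilon\|^21_B\le1$.*

The first two parts are standard. The third follows from Lemma 1 of Laurent and Massart (2000). The fourth follows from Cauchy–Schwarz and $\mathbb E\|\epsilon\|^4\le3n^2$.

**Lemma A.2 (Linearization).** *Let $v=v(\epsilon)\in[-\lambda,\lambda]^m$ be measurable, and put*
$$u=\mathbb Ev,\qquad w=\lambda-|u|,\qquad h=\epsilon-D'(v-u).$$
*Then $\mathbb E|v_i-u_i|\le2w_i$ for all $i$. Moreover, there is a matrix $U$ with*
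$$\|U_i\|\le Lw_i\ \text{ for all } i,\qquad\|I-D'U\|_F\le1+(\mathbb E\|h\|^2)^{1/2}.$$
*In particular, $(Lu,U)$ is a certificate at level $L\lambda$.*

*Proof.* Let $s_i=\lambda-v_i$ if $u_i\ge0$, and $s_i=\lambda+v_i$ otherwise. Then $s_i\ge0$, $\mathbb Es_i=w_i$ and $v_i-u_i=\pm(s_i-w_i)$ with a deterministic sign. The first claim follows.

Let $K=(2mn)^2$ and $\mathcal G=\{s_i\le Kw_i\text{ for all }i\}$. Markov's inequality gives $\mathbb P(\mathcal G^c)\le m/K\le1/(4n^2)$. This includes the indices with $w_i=0$, for which $s_i=0$ almost surely. Define
$$U=\mathbb E\big[(v-u)\epsilon'1_{\mathcal G}\big].$$

Let $\theta$ be a unit vector, $Z=\theta'\epsilon$ and $t=\sqrt{2\log K}=2L/3$. Pointwise,
$$(s_i-w_i)Z1_{\mathcal G}\le ts_i+Kw_i(Z-t)_++w_i(-Z)_+ .$$
The right side has expectation at most $w_i(t+\sqrt{2/\pi})\le Lw_i$. Taking the supremum over $\theta$ gives $\|U_i\|\le Lw_i$.

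Since $D'(v-u)=\epsilon-h$,
$$I-D'U=\mathbb E[\epsilon\epsilon'1_{\mathcal G^c}]+\mathbb E[h\epsilon'1_{\mathcal G}].$$
The first matrix has Frobenius norm at most $1$ by Lemma A.1. The coordinates of $\epsilon$ are orthonormal in $L^2(\mathbb P)$. Bessel's inequality, applied to each row, therefore bounds the squared Frobenius norm of the second matrix by $\mathbb E\|h\|^2$. ∎

## Appendix B: Proofs of Section 2

### B.1 Basic inequality

The KKT conditions for $\hat f=\hat f_\mu$ state that there is a dual solution $\hat v$ with
$$Y-\hat f=D'\hat v,\qquad\|\hat v\|_\infty\le\mu,\qquad\hat v'D\hat f=\mu\|D\hat f\|_1 .$$
We also use the degrees of freedom formula of Tibshirani and Taylor (2012). For any $D$ and $\mu>0$,
$$\mathrm{df}:=\mathbb E\,\epsilon'\hat f_\mu=\mathbb E\,r_{\hat S}.$$

**Lemma B.1 (Basic inequality).** *For all $f\in\mathbb R^n$, $\theta\ge1$ and $\|v\|_\infty\le\mu$,*
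$$\|\hat f_\mu-f^0\|^2+2(\theta-1)\epsilon'(\hat f_\mu-f)\le\|f-f^0\|^2+2\operatorname{gap}_\mu(f,v)+\|\theta\epsilon-D'v\|^2 .$$

*Proof.* Let $g=\hat f_\mu-f$. The KKT conditions give $(\hat v-v)'Dg\ge-\operatorname{gap}_\mu(f,v)$. Hence
$$\|\hat f_\mu-f^0\|^2+\|g\|^2-\|f-f^0\|^2=2(\epsilon-D'\hat v)'g\le2(\epsilon-D'v)'g+2\operatorname{gap}_\mu(f,v).$$
Add $2(\theta-1)\epsilon'g$ to both sides and use $2a'g-\|g\|^2\le\|a\|^2$. ∎

The identity in the next lemma is due to Oymak and Hassibi (2016).

**Lemma B.2.** *We have $R(z,\lambda)=\mathbb E\operatorname{dist}^2(\epsilon,Z_\lambda)$ and $R(z)/49\le\delta(z)\le R_*(z)$.*

*Proof.* Fix $f$ with pattern $z$. The gap at $f$ vanishes when $v_S=\lambda z_S$. So Lemma B.1 gives, for any $f^0$,
$$\|\hat f_\lambda-f^0\|^2\le\|f-f^0\|^2+\operatorname{dist}^2(\epsilon,Z_\lambda).\tag{B.1}$$

Now let $f^0=tf$ with $t>0$. There is $a>0$, not depending on $t$, such that $\|\hat f_\lambda-f^0\|<at$ forces $D_S\hat f_\lambda$ to have signs $z_S$. In that case $Y-\hat f_\lambda\in Z_\lambda$. Therefore, for all $\lambda$,
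$$\|\hat f_\lambda-f^0\|\ge\min\{at,\operatorname{dist}(\epsilon,Z_\lambda)\}.$$
Letting $t\to\infty$ proves the identity and the bound $\delta(z)\le R_*(z)$.

For the remaining bound, let $\delta'>\delta(z)$. By dominated convergence there are a bounded random $\tau\ge0$ and a random $y\in Z_\tau$ with $\mathbb E\|\epsilon-y\|^2\le\delta'$. Put $\bar\tau=\mathbb E\tau$ and $\bar y=\mathbb Ey$. By convexity, $\bar y\in Z_{\bar\tau}$ and $\|\bar y\|^2\le\delta'$. If $\bar\tau=0$, then $R(z)\le\delta'$.

Otherwise, with probability at least $1/4$, both $\tau\le2\bar\tau$ and $\|\epsilon-y\|\le2\sqrt{\delta'}$ hold. On this event the point $y+(2-\tau/\bar\tau)\bar y$ belongs to $Z_{2\bar\tau}$ and lies within $4\sqrt{\delta'}$ of $\epsilon$. The variable $\operatorname{dist}(\epsilon,Z_{2\bar\tau})$ has variance at most $1$, so by Chebyshev's inequality its mean is at most $4\sqrt{\delta'}+2$. Thus
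$$R(z)\le(4\sqrt{\delta(z)}+2)^2+1.$$
Finally, $f'y\ge0$ on every $Z_\lambda$, which implies $\delta(z)\ge1/2$. The right side is then at most $49\delta(z)$. ∎

### B.2 Proofs of the upper bounds

*Proof of Theorem 2.1.* With probability at least $1-e^{-t}$ we have $|U_i'\epsilon|\le\ell\|U_i\|$ for all $i$. Then $v=\ell u+U\epsilon$ satisfies $\|v\|_\infty\le\ell\lambda$ and
$$\operatorname{gap}_{\ell\lambda}(f,v)\le\ell\operatorname{gap}_\lambda(f,u)+\ell\sum_i(\lambda-|u_i|)|(Df)_i|\le2\ell\operatorname{gap}_\lambda(f,u).$$
Also $\epsilon-D'v=H\epsilon-\ell D'u$. Apply Lemma B.1 with $\theta=1$, and bound $\|H\epsilon\|$ by Lemma A.1. ∎

*Proof of the first inequalities in Theorems 2.2 and 2.3.* Let $(u,U)$ be a certificate at level $\lambda$, and let
$$\mathcal T=\{|U_i'\epsilon|\le(2L/3)\|U_i\|\text{ for all }i\}.$$
Then $\mathbb P(\mathcal T^c)\le1/(4n^2)$. The vector $\xi=\epsilon-D'U\epsilon1_{\mathcal T}$ is odd in $\epsilon$, and $\mathbb E\|\xi\|^2\le\|H\|_F^2+1$.

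For $\theta\in\{1,3/2\}$ take $v=Lu+\theta U\epsilon1_{\mathcal T}$. Then $\|v\|_\infty\le L\lambda$, $\mathbb Ev=Lu$ and $\theta\epsilon-D'v=\theta\xi-LD'u$. Taking expectations in Lemma B.1 gives
$$\mathbb E\|\hat f_{L\lambda}-f^0\|^2+2(\theta-1)\,\mathrm{df}\le\|f-f^0\|^2+2L\operatorname{gap}_\lambda(f,u)+L^2\|D'u\|^2+\theta^2(\|H\|_F^2+1).\tag{B.2}$$
Since $L^2>6$, the choice $\theta=3/2$ proves the first inequality of Theorem 2.3.

For Theorem 2.2, let $f=f^0$ have pattern $z$ and let $u_S=\lambda z_S$. The gap is zero and $U_i=0$ for $i\in S$. So $H'f=f$, which gives $\|H\|_F\ge1$. With $\theta=1$, the right side of (B.2) is at most $L^2\operatorname{cost}(u,U)$. ∎

### B.3 Proofs of the lower bounds

*Completion of the proof of Theorem 2.2.* Let $v$ minimize $\|\epsilon-D'v\|$ subject to $\|v\|_\infty\le\lambda$ and $v_S=\lambda z_S$. Use the notation of Lemma A.2. Then $u_S=\lambda z_S$, $\mathbb Eh=0$ and $\epsilon-D'v=h-D'u$. By Lemma B.2,
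$$R(z,\lambda)=\|D'u\|^2+\mathbb E\|h\|^2.\tag{B.3}$$
If $f$ has pattern $z$, then $f'h=f'\epsilon$, so $\mathbb E\|h\|^2\ge1$. The certificate of Lemma A.2 therefore costs at most
$$L^2\|D'u\|^2+4\,\mathbb E\|h\|^2\le L^2R(z,\lambda).$$
The last assertion of the theorem follows from Lemma B.2 and the definitions. ∎

*Completion of the proof of Theorem 2.3.* Apply Lemma A.2 to the dual solution $v=\hat v$ of $\hat f_\lambda$, and let $f=\mathbb E\hat f_\lambda$. Averaging the KKT equation gives $D'u=f^0-f$ and $h=\hat f_\lambda-f$. Hence
$$M(f^0,\lambda)=\|D'u\|^2+\mathbb E\|h\|^2+\mathrm{df}.\tag{B.4}$$
By Jensen's inequality,
$$\operatorname{gap}_\lambda(f,u)\le\mathbb E[v'D\hat f_\lambda]-u'Df=\mathbb E[(v-u)'Dh]=\mathbb E[(\epsilon-h)'h]=\mathrm{df}-\mathbb E\|h\|^2.\tag{B.5}$$
Using $f$ and the certificate $(Lu,U)$, we get
$$\bar\Gamma(f^0,L\lambda)\le(1+L^2)\|D'u\|^2+2L\,\mathrm{df}+2\,\mathbb E\|h\|^2+2\le(L^2+1)M(f^0,\lambda)+2 .\qquad∎$$

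*Proof of Corollary 2.1.* Let $g=ab'/p$, where $a,b$ are independent and uniform on $\{-1,1\}^p$. As a vector in $\mathbb R^n$, $g$ has unit norm and $\mathbb Egg'=I/n$. Let $f$ maximize $\|D\cdot\|_1$ among the values of $g$. These values span $\mathbb R^n$, so $Df\ne0$. Let $z$ be the pattern of $f$.

Take a certificate at level $\lambda$ with $u_S=\lambda z_S$, and call its cost $\gamma$. Then $\lambda\|Dg\|_1\le u'Df\le\sqrt\gamma$. Moreover,
$$1=g'Hg+(Dg)'Ug\le g'Hg+\|Dg\|_1\max_i|U_i'g| .$$
We have $\mathbb Eg'Hg=\operatorname{tr}(H)/n\le\sqrt{\gamma/n}$. Khintchine's inequality, applied in $a$ and in $b$, gives $(\mathbb E|U_i'g|^q)^{1/q}\le Cq\lambda/\sqrt n$ for $q\ge2$. Hence $\mathbb E\max_i|U_i'g|\le C\lambda\log(2m)/\sqrt n$.

Taking expectations yields $\gamma\ge cn/\log^2(2m)$. Theorem 2.2 completes the proof. ∎

## Appendix C: Proofs of Section 3

*Proof of Theorem 3.1.* By scale equivariance take $\sigma=1$, and write $R=R(z,\lambda)$. With probability at least $1-3e^{-t}$,
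$$\big|\|\epsilon\|-\sqrt n\big|\le2\sqrt t,\qquad\operatorname{dist}(\epsilon,Z_\lambda)\le\sqrt R+\sqrt{2t}.$$
We work on this event. By Jensen's inequality, $Z_\lambda$ contains a point $y_0$ with $\|y_0\|\le\sqrt R$. For $\tau\ge1$ we have $Z_\lambda+(\tau-1)y_0\subseteq Z_{\tau\lambda}$. So (B.1) gives, for all $\tau\ge1$,
$$\|\hat f_{\tau\lambda}-f^0\|^2\le\|f-f^0\|^2+(\tau\sqrt R+\sqrt{2t})^2.\tag{C.1}$$
Let $e(\mu)=\|Y-\hat f_\mu\|$. By (C.1) and the assumption, $|e(\tau\lambda)-\sqrt n|<\tau\eta\sqrt n$. With $\tau_1=1/(1-2\eta)$, this gives
$$e(\lambda)>\lambda/\lambda_0,\qquad e(\tau_1\lambda)<\tau_1\lambda/\lambda_0 .$$

For $\mu>0$ define
$$Q(\mu)=\min_g\Big\{\frac{\|Y-g\|^2}{2\mu}+\|Dg\|_1\Big\}+\frac{\mu}{2\lambda_0^2}.$$
This function is convex, with $2Q'(\mu)=\lambda_0^{-2}-e(\mu)^2/\mu^2$. So it attains its infimum, and does so only in $(\lambda,\tau_1\lambda)$. Minimizing first over $\mu$ shows that $\lambda_0\inf Q$ is the optimal value of the square root problem.

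We have $\|DY\|_1\ge\limsup_{\mu\downarrow0}Q(\mu)\ge Q(\lambda)>\inf Q$, so $\hat f_{\surd}\ne Y$. It follows that $\hat\mu=\lambda_0\|Y-\hat f_{\surd}\|$ minimizes $Q$ and that $\hat f_{\surd}=\hat f_{\hat\mu}$. Apply (C.1) with $\tau=\hat\mu/\lambda\in(1,\tau_1)$. ∎

## Appendix D: Proofs of Section 4

### D.1 General graphs

A *decomposition tree* is a rooted tree whose nodes are labelled by vertices of the graph, with each vertex labelling exactly one leaf. Each non-root node $t$ comes with a path $P_t$ in the graph, from the label of its parent to its own label. Let $A_t$ be the set of labels of the leaves at or below $t$.

**Theorem D.1 (Räcke, 2008).** *For a connected graph with positive capacities $w$, there is a finitely supported probability distribution on decomposition trees such that, for every edge $i$,*
$$\mathbb E\sum_{t:\,i\in P_t}w(\partial A_t)\le Cw_i\log n .$$

*Proof of Lemma 4.1.* We may assume $w>0$. Indeed, increasing $w$ cannot increase $k(w)$, and the general case follows by taking a convergent subsequence of the matrices $U$.

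*Step 1: a subspace for one tree.* Fix a decomposition tree. Go through the distinct sets $A_t$ in nondecreasing order of $w(\partial A_t)$, starting with $[n]$. Mark a set $A$ if the distance of $1_A$ to the span of the previously marked indicators exceeds $2w(\partial A)$. Let $V$ be the span of all marked indicators. Then $1_{[n]}\in V$, and
$$\|\Pi_{V^\perp}1_{A_t}\|\le2w(\partial A_t)\quad\text{for all }t.\tag{D.1}$$

*Step 2: its dimension.* Every marked set is a bottleneck. If $B\subsetneq A$ are both marked, the marking rule for the later of the two gives
$$\sqrt{|A\setminus B|}=\|1_A-1_B\|>2\max\{w(\partial A),w(\partial B)\}\ge w(\partial(A\setminus B)).$$
So $A\setminus B$ is a bottleneck too.

The marked sets form a rooted tree under inclusion. Its leaves, together with the differences $A\setminus B$ where $B$ is the only child of $A$, are pairwise disjoint bottlenecks. There are fewer nodes with two or more children than there are leaves. Hence $\dim V\le2k(w)$.

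*Step 3: routing.* Let $p_t\in\{-1,0,1\}^m$ be the unit flow along $P_t$. If the entries of $y\in\mathbb R^n$ sum to zero, then
$$y=\sum_t(1_{A_t}'y)\,D'p_t,$$
because the contributions cancel at each internal node. Therefore the matrix $\tilde U=\sum_tp_t(\Pi_{V^\perp}1_{A_t})'$ satisfies $D'\tilde U=\Pi_{V^\perp}$. By (D.1),
$$\|\tilde U_i\|\le2\sum_{t:\,i\in P_t}w(\partial A_t).$$

Let $U$ be the average of $\tilde U$ under the distribution of Theorem D.1. Its rows satisfy the required bound, and $\|I-D'U\|_F^2\le\mathbb E\dim V\le2k(w)$. ∎

*Proof of Theorem 4.1.* For the upper bounds, let $\|u\|_\infty\le\lambda$ and apply Lemma 4.1 to $w=\lambda-|u|$. Then $(\alpha u,U)$ is a certificate at level $\alpha\lambda$. By (B.2) with $\theta=3/2$,
$$M(f^0,\Lambda\lambda)\le\|f-f^0\|^2+2\Lambda\operatorname{gap}_\lambda(f,u)+\Lambda^2\|D'u\|^2+7k(w).$$
This gives the bound on $M$. Taking $f=f^0$ and $u_S=\lambda z_S$ gives the bound on $R$.

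For the lower bounds, let $v,u,w,h$ be as in Lemma A.2, and let $A$ be a bottleneck for $4w$. Since $1_A'\epsilon=1_A'h+(D1_A)'(v-u)$,
$$\sqrt{2|A|/\pi}=\mathbb E|1_A'\epsilon|\le\sqrt{|A|\,\mathbb E\|h_A\|^2}+2w(\partial A)\le\sqrt{|A|}\,\Big(\sqrt{\mathbb E\|h_A\|^2}+\tfrac12\Big).$$
Thus $\mathbb E\|h_A\|^2\ge1/12$. Summing over disjoint bottlenecks gives
$$k(4w)\le12\,\mathbb E\|h\|^2.\tag{D.2}$$

Now use the flow $4u$ at level $4\lambda$. With $v$ as in (B.3), we obtain $\Phi(z,4\lambda)\le16R(z,\lambda)$. With $v$ and $f$ as in (B.4) and (B.5),
$$\bar\Phi(f^0,4\lambda)\le17\|D'u\|^2+8\,\mathrm{df}+4\,\mathbb E\|h\|^2\le17M(f^0,\lambda).$$
The final assertion follows from Lemma B.2 and $\Phi(z,0)=R(z,0)=n$. ∎

*Proof of Corollary 4.1.* For the upper bound take $u=\lambda z$. Then $\|D'u\|^2\le2\Delta\lambda^2s$. At most $2s$ disjoint sets contain an endpoint of an edge in $S$, so
$$k(\lambda-|u|)\le k(\lambda)+2s.\tag{D.3}$$
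Also $s\le\Delta^2\kappa(s)$. This is clear for $\lambda\ge1/\Delta$, while for $\lambda<1/\Delta$ all singletons are bottlenecks and $k(\lambda)=n\ge2s/\Delta$. Hence $\Phi(z)\le C_\Delta\kappa(s)$.

For the lower bound, choose greedily an independent set $A$ with $s/(2\Delta^2)\le|A|\le s/\Delta$. The pattern $z$ of $1_A$ has at most $s$ jumps. Every feasible flow has $(D'u)_x\ge\lambda$ for $x\in A$, and $k(\lambda-|u|)\ge k(\lambda)$. So $\Phi(z)\ge\kappa(s)/(2\Delta^2)$.

Theorem 4.1 gives the displayed bounds. The equivalence follows by taking $s=\Delta$ and using $\kappa(s)\le s\kappa(\Delta)$. ∎

*Proof of Corollary 4.2.* By Moreau's decomposition, $\delta_+=\mathbb E\min_{y\ge0}\|\epsilon+D'y\|^2$.

Given $w$, take $U$ from Lemma 4.1 and $\mathcal T$ as in Section B.2. Then $y=\Lambda w-U\epsilon1_{\mathcal T}$ is nonnegative. It gives $\delta_+\le\Lambda^2\|D'w\|^2+2k(w)+1$.

Conversely, let $\delta'>\delta_+$. For large $\lambda$ there is a random $y\in[0,\lambda]^m$ with $\mathbb E\|\epsilon+D'y\|^2\le\delta'$. Apply Lemma A.2 to $v_i=\lambda-y_i$. Then $w=\mathbb Ey$ and $\epsilon+D'y=h+D'w$. By (D.2), $\|D'(4w)\|^2+k(4w)\le16\delta'$. ∎

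### D.2 Grid graphs

Call a set $B$ of vertices *good* if, for every $A\subseteq B$ with $|A|\le|B|/2$, the edges between $A$ and $B\setminus A$ have total capacity at least $\sqrt{|A|}$.

**Lemma D.1.**

1. *If the vertices can be partitioned into $p$ good sets, then $k(w)\le p$.*
2. *Consider a rectangle with $a$ vertices in the first direction and $b$ in the second. Suppose its edges in these directions have capacities at least $w_1$ and $w_2$. It is good if $w_2^2\ge2b/a$ and either $a=1$ or $w_1^2\ge2a/b$.*

*Proof.* (1) If $A$ contains at most half of each part $B$, then $w(\partial A)\ge\sum_B\sqrt{|A\cap B|}\ge\sqrt{|A|}$. So every bottleneck contains more than half of some part.

(2) The case $a=1$ is immediate. Otherwise let $|A|\le ab/2$. If $A$ contains a full line in the first direction, then at least $a/2$ lines in the second direction meet both $A$ and its complement. The boundary capacity is then at least $w_2a/2\ge\sqrt{ab/2}$. The case of a full line in the second direction is symmetric.

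In the remaining case, let $A$ meet $p_1$ and $p_2$ lines in the two directions. Each of these lines contains a boundary edge, and $|A|\le p_1p_2$. Since $w_1w_2\ge2$, we get $w_1p_1+w_2p_2\ge\sqrt{|A|}$. ∎

*Proof of Theorem 4.2.* Let $\beta=d-1-\min(j,2)/2$, so that $N^\beta=n\psi_n$. By Theorem 4.1 it suffices to show
$$N^\beta\lesssim\Phi(z)\lesssim N^\beta\log N.$$
We orient the edges from $x$ to $x+e_i$. Note that $|S|\asymp N^{d-1}$.

**Lower bound.** Let $u$ be feasible at level $\lambda$. We have $u'Df=\lambda\|Df\|_1\gtrsim\lambda N^{d-1}$ and $\|f\|^2\lesssim N^d$. Hence
$$\|D'u\|^2\gtrsim\lambda^2N^{d-2}.\tag{D.4}$$
If $\lambda<1/(2d)$, all singletons are bottlenecks. This settles the case $j\ge2$.

Let $j\le1$, and take a hyperplane $\nu'x=Nc_0$ whose normal has exactly $j$ zeros. There is a ball of radius of order $N$, centred on it, in which $f$ takes just two values, one on each side. By symmetry assume that $\nu\ge0$ and that $f$ is larger on the side $\nu'x>Nc_0$. Let $X$ be the set of vertices in the concentric ball of half the radius with
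$$0<\nu'x-Nc_0\le\min\{\nu_i:\nu_i>0\}.$$
Consider the grid lines in a direction attaining this minimum. Each line that crosses the hyperplane well inside the smaller ball meets $X$, so $|X|\gtrsim N^{d-1}$. For $x\in X$ and $\nu_i>0$, the edge from $x-e_i$ to $x$ lies in $S$ and carries the flow $\lambda$.

If $j=0$, let $A$ be a singleton in $X$. If $j=1$, let $A\subseteq X$ be a segment of $1+\lceil64\lambda^2\rceil$ vertices along the axis parallel to the hyperplane. Put $w=\lambda-|u|$.

Fix $x\in A$ and a direction with $\nu_i>0$. The incoming edge has capacity zero. Together with the outgoing edge $e$, it contributes $\lambda-u_e\ge w_e$ to $(D'u)_x$. The only other boundary edges of $A$ are the two at the ends of the segment when $j=1$. Therefore
$$1_A'D'u\ge w(\partial A)-4j\lambda\ge w(\partial A)-\tfrac12\sqrt{|A|}.$$
So either $A$ is a bottleneck or $\|(D'u)_A\|^2\ge1/4$.

For $j=0$ there are at least of order $N^{d-1}$ disjoint sets $A$. For $j=1$ and $\lambda^2\le\sqrt N$ there are at least of order $N^{d-3/2}$. For $j=1$ and $\lambda^2>\sqrt N$, use (D.4).

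**Upper bound for $j=0$.** Take $\lambda=2$ and $u=\lambda z$. The planar slices of the grid are good for constant capacity $2$, so $k(2)\le N^{d-2}$. By (D.3), $\Phi(z)\lesssim N^{d-1}$.

**Upper bound for $j\ge1$.**

*Step 1: the flow.* Consider the $J$ hyperplanes $\nu_q'x=Nc_q$ together with the $2d$ faces $x_i=1$ and $x_i=N$. For $x\in[1,N]^d$, let $\rho(x)$ be the second smallest of the distances from $x$ to these $J+2d$ hyperplanes. The function $\rho$ is $1$-Lipschitz. Any two of the hyperplanes either meet at a fixed angle or are at distance of order $N$. Hence, for $t\ge1$,
$$\#\{\text{vertices }x:\rho(x)\le t\}\lesssim t^2N^{d-2}.\tag{D.5}$$

For $q\le J$, let $t_q(x)$ be the distance to the $q$-th hyperplane. Set $\varphi_q(x)=(1-2t_q(x)/\rho(x))_+$, with the value zero if $\rho(x)=0$. At each point at most one $\varphi_q$ is positive, and all of them vanish on the faces.

Let $s_q(x)$ be the sign of the change in $F$ when its $q$-th argument goes from $0$ to $1$, the other arguments being those at $x$. Define
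$$\chi_i(x)=\sum_{q\le J}s_q(x)\operatorname{sign}(\nu_{q,i})\varphi_q(x)\in[-1,1].$$
For $\eta\in[0,1]$ and the edge $e=(x,x+e_i)$, put
$$u_e=\begin{cases}\lambda z_e,&e\in S,\\ \lambda(1-\eta)\chi_i(x),&e\notin S.\end{cases}$$

Let $x,y$ be neighbours with $\rho(x)\ge10$. If $\varphi_q$ is positive at either of them, no other hyperplane separates them, so $s_q(x)=s_q(y)$. Hence $|\chi_i(x)-\chi_i(y)|\lesssim1/\rho(x)$. If their edge $e$ has direction $i$ and lies in $S$, it crosses exactly one hyperplane $q$. Then $z_e=s_q(x)\operatorname{sign}(\nu_{q,i})$ and $|z_e-\chi_i(x)|\le2/\rho(x)$.

Consequently, at any vertex $x$, the flow on each incident edge $e$ of direction $i$ equals
$$\lambda(1-\eta)\chi_i(x)+O\Big(\frac{\lambda}{1+\rho(x)}+\lambda\eta1\{e\in S\}\Big).$$
This also holds for an edge missing at a face, if we count its flow as zero. The main terms cancel in $(D'u)_x$. Summing with (D.5) gives
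$$\|D'u\|^2\lesssim\lambda^2\big(N^{d-2}\log N+\eta^2N^{d-1}\big).\tag{D.6}$$

*Step 2: boxes.* Start from the whole grid. Split a box whenever its diameter exceeds one third of the minimum of $\rho$ on its convex hull. In a split, every side with at least two vertices is halved as evenly as possible. The side lengths of each resulting box are within a factor $2$ of each other.

On a final box with sides of order $\ell$ we have $\rho\lesssim\ell$, because its parent was split. By (D.5), its generation contains $O((N/\ell)^{d-2})$ final boxes. Each of them consists of $O(\ell^{d-2})$ planar slices, for any choice of two directions. Summing over generations, there are $O(N^{d-2}\log N)$ slices in total.

Singletons are good, so consider a final box of diameter $r>0$. At most one $\varphi_q$ is nonzero on its convex hull. Indeed, if $\varphi_q(x)>0$ and $\varphi_{q'}(y)>0$ with $q\ne q'$, then
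$$\rho(y)\le t_q(y)<\rho(x)/2+r\le\rho(y)/2+3r/2,$$
which contradicts $\rho(y)\ge3r$.

If there is such a $q$, call it the hyperplane of the box. None of the other $J-1$ hyperplanes meets the hull, since its cutoff would equal $1$ there. Inside the box, edges parallel to its hyperplane keep the capacity $\lambda$. All other edges outside $S$ keep at least $\lambda\eta$. If there is no such $q$, all edges keep the capacity $\lambda$, and we regard every direction as parallel.

*Step 3: the case $j\ge2$.* Take $\lambda=2$ and $\eta=0$. Slice each box along two directions parallel to its hyperplane. Each slice is good by Lemma D.1, so $k(\lambda-|u|)\lesssim N^{d-2}\log N$. Together with (D.6), this proves the claim.

*Step 4: the case $j=1$.* Take $T=\lceil\sqrt N\rceil$, $\lambda=2\sqrt T$ and $\eta=1/T$. Slice each box so that the second direction is parallel to its hyperplane. The hyperplane cuts a slice into at most two rectangles of size $a\times b$, with $a\le2b$ and $b\le N$. These contain no edge of $S$.

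Lemma D.1 applies with $w_1^2=4/T$ and $w_2^2=4T$. So an $a'\times b'$ subrectangle is good if $T/2\le b'/a'\le2T$, or if $a'=1$ and $b'\le2T$. Let $p=\lfloor b/T\rfloor$, and cut each rectangle as follows.

- If $p=0$, cut it into $a\le2T$ lines of size $1\times b$.
- If $1\le p\le a$, cut the first side into lengths in $[p,2p)$. This gives at most $4T$ pieces.
- If $a<p$, cut the second side into lengths in $[aT,2aT)$. This gives at most $T$ pieces.

All pieces are good, so $k(\lambda-|u|)\lesssim TN^{d-2}\log N$. Together with (D.6), this gives $\Phi(z)\lesssim N^{d-3/2}\log N$. ∎
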